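\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nonconvex eikonal equations on networks]{Eikonal equations on topological networks without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study eikonal equations on a finite network, with Hamiltonians that are only continuous and coercive on each edge and with arbitrary monotone transition conditions. We prove that comparison holds in every open subset if and only if almost no Neumann problem on a subnetwork is solvable. The maximal solution of the Dirichlet problem is given by an explicit min-max formula, which replaces the distance function of the convex theory.
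\end{abstract}
\maketitle

\section{Introduction}
A Hamilton--Jacobi equation on a network is a family of one-dimensional equations, one for each edge, coupled by transition conditions at the vertices. In an equation of eikonal type, $H(x,Du)=0$, the unknown enters only through its derivative, and uniqueness may fail. Schieborn and Camilli \cite{SC} proved uniqueness for the Dirichlet problem and represented the solution as $\min_y\{g(y)+S(y,x)\}$, where $S$ is a distance associated with $H$. They assume that $H$ is convex, that the Hamiltonians meeting at a vertex coincide there and are even, and that a differentiable strict subsolution exists outside a closed set $K$ on which the solution is prescribed.

Siconolfi and Sorrentino \cite{SS} removed the compatibility conditions, admitted quasiconvex Hamiltonians, and identified an Aubry set as a uniqueness set. Wang \cite{W} has extended their theory to infinite networks, again under quasiconvexity. Nonconvex Hamiltonians on junctions are treated by Lions and Souganidis \cite{LS1,LS2}, Guerand \cite{G}, and Forcadel and Monneau \cite{FM}, for evolution equations or for equations that are strictly increasing in $u$. In Euclidean domains, nonconvex eikonal equations are studied in \cite{CS,Si,MS}, where inf-sup formulas are obtained. We know of no earlier theory of nonconvex eikonal equations on networks, and of no necessary and sufficient condition for comparison for general nonconvex Hamiltonians, even on an interval.

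Both tools of the convex theory break down. A strict subsolution no longer gives uniqueness: the equation $(|u'|^2-1)^2=1$ on $(0,1)$ has the strict subsolution $x$, while $0$ and $\sqrt2\min\{x,1-x\}$ are solutions with the same boundary values. Moreover, the solution need not come from any distance (Remark \ref{r:star}).

In this paper we assume only that $H$ is continuous and coercive on each edge, and we allow any continuous monotone transition condition. There are two main results.

The first is an exact criterion for comparison (Theorem \ref{t:comp}). Cut a connected piece $D$ out of the network, prescribe the outward derivatives $p$ at its ends, and call $(D,p)$ critical if this Neumann problem has a solution. Such pairs depend on finitely many real parameters. Comparison holds in all open subsets of $\G\setminus K$ if and only if the critical pairs in $\G\setminus K$ form a null set. For the usual transition conditions, being critical means that an explicit number $c(D,p)$ vanishes. It follows that comparison holds for $H=c$ at all but countably many levels $c$, and this bound is optimal. When the zero set of $H$ consists of simple branches, comparison follows as soon as finitely many explicit quantities are nonzero.

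The second result is a representation formula (Theorem \ref{t:rep}). The maximal solution is the value of a two-player game on the vertices, whose costs are integrals of functions read off from the set $\{H>0\}$. The formula also decides whether the Dirichlet problem is solvable. For a single datum, with the boundary condition taken in the viscosity sense, it yields a necessary and sufficient condition for uniqueness (Proposition \ref{p:gen}). We do not parametrize all the solutions when uniqueness fails.

Several ideas come from earlier work. The passage to an equation on the vertices follows \cite{SS}. Lemma \ref{l:slope}(i) and the comparison between different levels are due to Jensen, Lions and Souganidis \cite{JS,LS2}; see also \cite{IM}. Extremal selections of the derivative, related to our functions $P_q$, were used in one-dimensional homogenization by Armstrong, Tran and Yu \cite{ATY}. The link between relaxed transition conditions and Godunov fluxes is developed in \cite{FM}.

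Section \ref{s2} contains the definitions and Section \ref{s3} the basic properties of solutions. In Section \ref{s4} we construct the cost functions. The comparison theorem is proved in Section \ref{s5} and the representation formula in Section \ref{s6}.

\section{Assumptions and definitions}\label{s2}
Let $\bar\G$ be a finite connected topological network as in \cite{SC}, with vertex set $V$. Let $d$ be the path distance induced by the parametrizations of the edges. We fix a nonempty set $\pd\G\subset V$ and put $\G=\bar\G\setminus\pd\G$.

An \emph{arc} $\g:[0,l_\g]\to\bar\G$ is an edge with one of its two orientations. We write $o(\g)$ and $t(\g)$ for its initial and terminal vertices, $\bar\g$ for the reversed arc, and $u_\g=u\circ\g$. The set of arcs leaving $y\in V$ is $A_y$. Inequalities between vectors, strict or not, are meant in every component.

A Hamiltonian is a family of functions $H_\g:[0,l_\g]\times\R\to\R$ with $H_{\bar\g}(s,p)=H_\g(l_\g-s,-p)$. A transition condition is a family of functions $F_y:\R^{A_y}\to\R$. Our standing assumptions are:
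\begin{align}
&H_\g\text{ is continuous, and }\min_sH_\g(s,p)\to+\infty\text{ as }|p|\to\infty;\label{H}\\
&F_y\text{ is continuous and nonincreasing in each variable.}\label{F}
\end{align}
We fix $R>0$ such that $H_\g(s,p)>0$ for $|p|\ge R$ and all $\g,s$. Any larger number serves equally well. At boundary vertices we set $F_y\equiv-1$.

Some statements also use the following condition, which will then be mentioned explicitly:
\begin{equation}\label{ND}
\{F_y\le0\}\ne\emptyset,\quad\text{and}\quad F_y(q)\le0,\ q<q'\ \Longrightarrow\ F_y(q')<0 .
\end{equation}
It holds for the state constraint condition $F_y\equiv-1$ and for the Kirchhoff condition $F_y(q)=-\sum_\g q_\g$.

For a function $f$ of one variable, $\pd^+f$ and $\pd_+f$ denote the upper and lower right Dini derivatives, and $\pd_-f$ the lower left one. The superdifferential of $f$ at $s$ is thus $[\pd^+f(s),\pd_-f(s)]$. At a vertex $y$ we set
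\begin{align*}
D^+u(y)&=\{q\in\R^{A_y}:\ q_\g\ge\pd^+u_\g(0)\text{ for all }\g\},\\
D^-u(y)&=\{q\in\R^{A_y}:\ q_\g\le\pd_+u_\g(0)\text{ for all }\g\}.
\end{align*}

\begin{definition}
Let $\Omega\subset\bar\G$ be open. A continuous function $u$ is a \emph{subsolution} in $\Omega$ of
\begin{equation}\label{HJ}
H(x,Du)=0
\end{equation}
if it is a viscosity subsolution on the edges and, at every vertex $y\in\Omega$,
\[
\min\Big\{F_y(q),\ \min_{\g\in A_y}H_\g(0,q_\g)\Big\}\le0\qquad\text{for all }q\in D^+u(y).
\]
A lower semicontinuous function $v$ is a \emph{supersolution} in $\Omega$ if it is a viscosity supersolution on the edges and, at every vertex $y\in\Omega$,
\[
\max\Big\{F_y(q),\ \max_{\g\in A_y}H_\g(0,q_\g)\Big\}\ge0\qquad\text{for all }q\in D^-v(y).
\]
A \emph{solution} is both. The equation \emph{at level $c$} is obtained by replacing $H$ with $H-c$ and leaving $F$ unchanged.
\end{definition}

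This is the relaxed notion of \cite{IM,LS2,FM}. For $F\equiv-1$ it gives the solutions of \cite{SS}, and also those of \cite{SC} (Remark \ref{r:SC}).

\begin{remark}
Put $\check H_\g(s,p)=-H_\g(s,-p)$ and $\check F_y(q)=-F_y(-q)$. A continuous $v$ is a supersolution for $(H,F)$ if and only if $-v$ is a subsolution for $(\check H,\check F)$. The function $\check F$ satisfies \eqref{F}, but $\check H<0$ for $|p|\ge R$. For this reason several lemmas are stated without coercivity.
\end{remark}

\section{Basic properties of viscosity solutions}\label{s3}
In this section and the next, $\pd\G$ plays no role and may be empty.

\begin{proposition}\label{p:basic}\hfill
\begin{itemize}
\item[(i)] Subsolutions are $R$-Lipschitz along the arcs. The maximum of two subsolutions is a subsolution.
\item[(ii)] Continuous subsolutions and supersolutions are stable under locally uniform convergence of the functions, of $H$ and of $F$.
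\item[(iii)] Suppose that a subsolution on $\bar\G$ exists. Let $\psi:\bar\G\to\R\cup\{+\infty\}$ be lower semicontinuous and not identically $+\infty$. Then there is a largest subsolution $w\le\psi$, and it is a supersolution at each point where $w<\psi$. If $\psi$ is a supersolution, then $w$ is a solution.
\item[(iv)] Let $v$ be lower semicontinuous on $\bar\Omega$ and a supersolution in $\Omega$. For $L\ge R$, the function $v_L(x)=\min_{z\in\bar\Omega}\{v(z)+Ld(z,x)\}$ is a Lipschitz supersolution in $\Omega$, and $v_L\uparrow v$ as $L\to\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
On the edges these facts are classical \cite{BCD}, and (i) is immediate at the vertices. We give the remaining arguments at a vertex $y$.

(ii) Suppose that the limit $u$ of the subsolutions $u_n$ has $q\in D^+u(y)$ with $F_y(q)>0$ and all $H_\g(0,q_\g)>0$. After increasing $q$ slightly, $u-\phi$ has a strict local maximum at $y$, where $\phi_\g(s)=q_\g s$. Then $u_n-\phi$ has local maxima at points $y_n\to y$. For large $n$ this contradicts the subsolution inequality, whether or not $y_n=y$. Supersolutions are treated symmetrically.

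(iii) The subsolutions below $\psi$ form a nonempty, equi-Lipschitz family that is bounded above. Their supremum $w$ is a uniform limit of finite maxima, hence a subsolution. Suppose that $w(y)<\psi(y)$, and that $q\in D^-w(y)$ has $F_y(q)<0$ and all $H_\g(0,q_\g)<0$. Choose $\e$, then $r$, then $\delta$ small. The function $\phi_\g(s)=w(y)+\delta+(q_\g-\e)s$ is a subsolution below $\psi$ in the ball of radius $r$ about $y$, and $\phi<w$ near the boundary of this ball. Replacing $w$ by $\max\{w,\phi\}$ in the ball contradicts maximality. Finally, $D^-w\subset D^-\psi$ at points where $w=\psi$.

(iv) If $v_L(y)=v(y)$, then $D^-v_L(y)\subset D^-v(y)$. Otherwise $v_L$ decreases at rate $L$ along some $\g\in A_y$. Every $q\in D^-v_L(y)$ then has $q_\g\le-R$, so that $H_\g(0,q_\g)>0$.
\end{proof}

\begin{definition}
Let $G$ be continuous on $[a,b]\times\R$. A \emph{$G$-chain} on $[a,b]$ is a piecewise continuous function $\xi$ with finitely many jumps, all of them downward, such that $G(s,\xi(s^\pm))>0$ for every $s$. We write $\xi(a)$ and $\xi(b)$ for the one-sided limits at the endpoints.
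\end{definition}

\begin{lemma}\label{l:chain}
Let $u\in C[a,b]$ be a subsolution of $G(s,u')=0$ in $(a,b)$, and let $\phi$ be a primitive of a $G$-chain $\xi$. If $\xi(a)<\pd^+u(a)$, then $u-\phi$ is nondecreasing. In particular $\pd_-u(b)\ge\xi(b)$.
\end{lemma}
\begin{proof}
Let $f=u-\phi$. Since $\xi$ only jumps downward, at an interior local maximum $s$ of $f$ the number $\xi(s^-)$ would lie in the superdifferential of $u$. As $G(s,\xi(s^-))>0$, there is no such maximum. By assumption, $f>f(a)$ at points arbitrarily close to $a$. If $f(s')>f(s'')$ for some $a<s'<s''$, the maximum of $f$ over $[a,s'']$ would therefore be interior.
\end{proof}

\begin{lemma}\label{l:slope}
Let $G$ be continuous and let $u$ be Lipschitz.
\begin{itemize}
\item[(i)] If $u$ is a subsolution of $G(s,u')=0$ in $(a,b)$, then $G(a,\cdot)\le0$ on $[\pd_+u(a),\pd^+u(a)]$.
\item[(ii)] Let $u$ be a subsolution on both sides of a point $x$. Then $u$ is a subsolution at $x$ if and only if the superdifferential of $u$ at $x$ contains no $p_1<p_2$ with $G(x,p_1)>0$ and $G(x,p_2)>0$.
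\end{itemize}
\end{lemma}
\begin{proof}
(i) Otherwise $G>0$ on $[a,a+\delta]\times[p-\delta,p+\delta]$ for some $p$ in the interval and some $\delta>0$. Apply Lemma \ref{l:chain} to chains that rise from $p-\delta$ to $p+\delta$ on $[a,a+\e]$ and then stay constant. Letting $\e\to0$ gives $\pd_+u(a)\ge p+\delta$, a contradiction.

(ii) If the superdifferential is a nondegenerate interval, the equivalence follows from the continuity of $G$. If it is a point, both conditions hold, the first by (i). If it is empty, both are void.
\end{proof}

The condition in (ii) is the subsolution inequality at $x$, regarded as a vertex with the Kirchhoff condition. The same applies to $\check H$. Thus \emph{inserting a Kirchhoff vertex in an edge changes neither the subsolutions nor the Lipschitz supersolutions}.

\begin{remark}\label{r:SC}
Under the hypotheses of \cite{SC}, the functions $H_\g(0,\cdot)$, $\g\in A_y$, all equal one even convex function $h$. The test functions of \cite{SC} have slopes $r$ and $-r$ on two arcs. Let $u$ be continuous and solve the equation on the edges, and write $\{h\le0\}=[-\rho,\rho]$. By Lemma \ref{l:slope}(i), the subsolution test of \cite{SC} holds automatically. If $\min h=0$, the supersolution tests are void in both definitions. Otherwise the same lemma, applied to $H$ and $\check H$, shows that $u$ has derivative $\rho$ or $-\rho$ along each arc at $y$. Both the test of \cite{SC} and ours with $F_y\equiv-1$ then say that $-\rho$ occurs at least once. So the two notions of solution agree.
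\end{remark}

\begin{proposition}\label{p:crit}
Assume \eqref{ND}.
\begin{itemize}
\item[(i)] Near a point $x$, let $u$ be a subsolution at level $c$ and $v$ a Lipschitz supersolution at level $c'>c$. Then $u-v$ has no local maximum at $x$.
\item[(ii)] There is exactly one level, called the \emph{critical value}, at which a solution on all of $\bar\G$ exists. It is the least level at which a subsolution on $\bar\G$ exists.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We may assume that $x$ is a vertex. Suppose there is a local maximum at $x$, and let $\g\in A_x$. By Lemma \ref{l:slope}(i),
\[
H_\g(0,\cdot)\le c\ \text{ on }[\pd_+u_\g(0),\pd^+u_\g(0)],\qquad
H_\g(0,\cdot)\ge c'\ \text{ on }[\pd_+v_\g(0),\pd^+v_\g(0)].
\]
The two intervals are disjoint, and the first lies on the left because $\pd_+u_\g(0)\le\pd_+v_\g(0)$. Between them choose $q_\g<q'_\g$ at which $c<H_\g(0,\cdot)<c'$. Then $q\in D^+u(x)$ and $q'\in D^-v(x)$. Hence $F_x(q)\le0\le F_x(q')$, against \eqref{ND}.

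(ii) We use the discount method of \cite{LPV}. Take a continuous $\psi$, of class $C^1$ on each closed edge, whose slopes at each vertex $y$ lie in $\{F_y\le0\}$. There is $C$ such that, for all $\lambda\in(0,1)$, the function $\psi-C/\lambda$ is a subsolution of the equation with $H+\lambda u$ in place of $H$. The subsolutions above it are Lipschitz uniformly in $\lambda$ and satisfy $\lambda u\le-\min H$. By the proof of Proposition \ref{p:basic}(iii), their supremum $u_\lambda$ is a solution. Along a sequence $\lambda\to0$, the functions $\lambda u_\lambda$ tend to a constant $-c$ and $u_\lambda-\min u_\lambda$ converges uniformly. The limit is a solution at level $c$. The remaining assertions follow from (i) and the compactness of $\bar\G$.
\end{proof}

\section{Cost functions for nonconvex Hamiltonians}\label{s4}
Let $G$ be the restriction of $H_\g$ or of $\check H_\g$ to $[a,b]\times\R$. For $q\in\R$ and $a<s\le b$ define
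\begin{equation}\label{P}
P_q(s)=\max\Big\{-R,\ \sup\{\xi(s):\ \xi\text{ is a $G$-chain on }[a,s],\ \xi(a)<q\}\Big\}.
\end{equation}
A chain can be restricted, or prolonged a little by a constant, so $P_q$ is lower semicontinuous. In the variable $q$ it is nondecreasing and left-continuous, and it is constant for $q\le-R$.

If $G=\check H_\g$, chains stay in $(-R,R)$, so $|P_q|\le R$. If $G=H_\g$, chains move freely in $\{p\le-R\}$ and in $\{p\ge R\}$. In that case the inner supremum in \eqref{P} is itself at least $-R$, and $P_q\equiv+\infty$ for $q>R$. Moreover, $P_q(s)>R$ implies $P_q=+\infty$ on $[s-\delta,b]$ for some $\delta>0$.

\begin{lemma}\label{l:P}
If $P_q(b)<\infty$, then $w(s)=\int_a^sP_q$ is an $R$-Lipschitz subsolution of $G(s,w')=0$ in $(a,b)$. Moreover,
\begin{align}
p\ge\pd^+w(a),\quad G(a,p)>0\quad&\Longrightarrow\quad p\ge q,\label{left}\\
p\le\pd_-w(b),\quad G(b,p)>0\quad&\Longrightarrow\quad p<P_q(b).\label{right}
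\end{align}
\end{lemma}
\begin{proof}
We have $|P_q|\le R$. Suppose that $G>0$ on $[s_1,s_2]\times[p-\delta,p+\delta]$ and $P_q(s_1)>p-\delta$. Some admissible chain then ends above $p-\delta$ at $s_1$. (If $G=\check H_\g$, note that $p-\delta>-R$.) This chain can jump down to $p-\delta$ and then rise to $p+\delta$ as fast as we wish. Hence
\begin{equation}\label{box}
P_q\ge p+\delta\quad\text{on }(s_1,s_2].
\end{equation}
The same conclusion holds if $s_1=a$ and $q>p-\delta$, and this proves \eqref{left}.

Now let $s\in(a,b]$, $p\le\pd_-w(s)$ and $G(s,p)>0$. Choose $\delta$ so that $G>0$ on the square of half-side $\delta$ centred at $(s,p)$. Since $p\le\pd_-w(s)$, there are points $s_1<s$ arbitrarily close to $s$ with $P_q(s_1)>p-\delta$. By \eqref{box}, $P_q\ge p+\delta$ near $s$. For $s=b$ this is \eqref{right}. For $s<b$ it shows that $p$ is not in the superdifferential of $w$ at $s$.
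\end{proof}

Let $P_{\g,q}$ be the function \eqref{P} for $G=H_\g$ on $[0,l_\g]$. The \emph{costs} of the arc $\g$ are
\[
S_\g(q)=-\int_0^{l_\g}P_{\g,q}(s)\,ds\in[-\infty,Rl_\g],\qquad S^0_\g=S_\g(-R).
\]
The function $S_\g$ is nonincreasing and, by monotone convergence, left-continuous. It equals $-\infty$ for $q>R$. For $U:V\to[-\infty,+\infty]$ define
\begin{equation}\label{T}
\begin{split}
TU(y)=\min\Big\{&\min_{\g\in A_y}\big[U(t(\g))+S_\g^0\big],\\
&\inf_{q:\,F_y(q)>0}\ \max_{\g\in A_y}\big[U(t(\g))+S_\g(q_\g)\big]\Big\},
\end{split}
\end{equation}
with $\inf\emptyset=+\infty$ and $(+\infty)+(-\infty)=-\infty$. The operator $T$ is monotone and commutes with the addition of constants.

\begin{proposition}\label{p:red}
A function $U:V\to\R$ is the restriction of a subsolution on $\bar\G$ if and only if $U\le TU$.
\end{proposition}
\begin{proof}
Let $u$ be a subsolution and $U=u|_V$. Suppose that
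\begin{equation}\label{viol}
U(o(\g))>U(t(\g))+S_\g(q)
\end{equation}
for some arc $\g$ and some $q\in\R$. Then $u_\g'(s)<P_{\g,q}(s)$ at some point of differentiability. So there is an $H_\g$-chain $\xi$ on $[0,s]$ with $\xi(0)<q$ and $\xi(s)>u'_\g(s)$. By Lemma \ref{l:chain}, the number $p=\xi(0)$ satisfies
\[
\pd^+u_\g(0)\le p<q,\qquad H_\g(0,p)>0 .
\]
For $q=-R$ this contradicts the Lipschitz bound. Next, let $F_y(q)>0$ and suppose that \eqref{viol} holds with $q_\g$ for every $\g\in A_y$. We obtain a vector $p\in D^+u(y)$ with $F_y(p)\ge F_y(q)>0$ and all $H_\g(0,p_\g)>0$, which is impossible. Hence $U\le TU$.

Conversely, let $U\le TU$. For each arc there is a largest $q_\g\in[-R,R]$ such that
\begin{equation}\label{qg}
U(o(\g))\le U(t(\g))+S_\g(q_\g).
\end{equation}
At every vertex,
\begin{equation}\label{Fq}
F_y\big((q_\g)_{\g\in A_y}\big)\le0 .
\end{equation}
Indeed, otherwise $F_y$ would stay positive after all $q_\g$ are increased slightly, and $U\le TU$ would contradict the maximality of one of them. Put
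\begin{equation}\label{glue}
\begin{split}
w_\g(s)&=U(o(\g))+\int_0^sP_{\g,q_\g},\\
u_\g(s)&=\max\{w_\g(s),\,w_{\bar\g}(l_\g-s)\}.
\end{split}
\end{equation}
By \eqref{qg}, $w_\g(l_\g)\le U(t(\g))$ for every arc, so $u$ is a continuous extension of $U$. By Lemma \ref{l:P} it is a subsolution on the edges. Let $p\in D^+u(y)$ with all $H_\g(0,p_\g)>0$. Then $p_\g\ge\pd^+w_\g(0)$, so $p_\g\ge q_\g$ by \eqref{left}. Thus $F_y(p)\le0$ by \eqref{Fq}.
\end{proof}

At a vertex of degree one, the \emph{Neumann condition with datum $p$} is $F(q)=-q-p$. It prescribes the outward derivative and satisfies \eqref{ND}. If the vertex is the right endpoint $b$ of an interval, the subsolution inequality reads
\begin{equation}\label{N}
r\le\pd_-u(b),\quad G(b,r)>0\quad\Longrightarrow\quad r\le p .
\end{equation}

\begin{proposition}\label{p:int}
Consider an interval $[a,b]$ with the Neumann conditions $u'(a)=p$ and $u'(b)=r$, that is, with outward data $-p$ and $r$. Its critical value is
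\begin{equation}\label{bottle}
c(a,p;b,r)=\sup_\xi\ \min_{a\le s\le b}H(s,\xi(s^\pm)).
\end{equation}
The supremum is over piecewise continuous $\xi$ that jump only downward and satisfy $\xi(a)<p$ and $\xi(b)>r$.
\end{proposition}
\begin{proof}
It suffices to show, for every coercive $H$, that a subsolution exists if and only if no such $\xi$ is an $H$-chain. Suppose $u$ is a subsolution and $\xi$ is such a chain. The condition at $a$ forces $\xi(a)<\pd^+u(a)$. Lemma \ref{l:chain} gives $\pd_-u(b)\ge\xi(b)>r$, against \eqref{N}. If there is no such chain, then $P_p(b)\le r$, and Lemma \ref{l:P} provides a subsolution.
\end{proof}

\section{A sharp comparison theorem}\label{s5}
\begin{definition}
A \emph{cell} is a connected open set $D$ with $\bar D\subset\G$ whose boundary points $x_1,\dots,x_n$ are interior points of edges, with $D$ lying on only one side of each. We call these points the \emph{ends} of $D$. For $p\in\R^n$, consider \eqref{HJ} on the network $\bar D$, with the given conditions $F_y$ at the vertices in $D$ and the Neumann condition with datum $p_k$ at $x_k$. The pair $(D,p)$ is \emph{critical} if this problem has a solution.
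\end{definition}

Two cells have the same \emph{type} if one is obtained from the other by sliding the ends along their edges. There are finitely many types. The pairs $(D,p)$ of one type are parametrized by $(x_k,p_k)_{k\le n}$, ranging over an open subset of $\R^{2n}$. Null sets of pairs refer to Lebesgue measure in these coordinates.

Under \eqref{ND} the problem on $\bar D$ has a critical value $c(D,p)$, and the pair is critical exactly when $c(D,p)=0$. By Proposition \ref{p:red}, $c(D,p)$ is the least level at which the finite system $U\le TU$ on $\bar D$ is solvable. For an interval it is given by \eqref{bottle}.

\begin{theorem}\label{t:comp}
Assume \eqref{H} and \eqref{F}, and let $\Omega\subset\G$ be open. The following are equivalent.
\begin{itemize}
\item[(a)] Let $\Omega'\subset\Omega$ be any open set. Let $u\in\mathrm{USC}(\bar\Omega')$ and $v\in\mathrm{LSC}(\bar\Omega')$ be a subsolution and a supersolution in $\Omega'$. If $u\le v$ on $\pd\Omega'$, then $u\le v$ in $\Omega'$.
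\item[(b)] The critical pairs $(D,p)$ with $\bar D\subset\Omega$ form a null set.
\end{itemize}
\end{theorem}

In other words, a closed set $K$ gives comparison throughout $\G\setminus K$ exactly when it meets $\bar D$ for almost every critical pair. We need a lemma on product measures. Call $E\subset\R^n$ \emph{increasing} if $q\in E$ and $q'\ge q$ imply $q'\in E$.

\begin{lemma}\label{l:meas}
Let $\mu_1,\dots,\mu_n$ be finite Borel measures on $\R$, and let $E\subset\R^n$ be closed and increasing. There is a countable set $E_0\subset E$ such that $\mu_1\otimes\dots\otimes\mu_n$-almost every $q'\in E$ satisfies $q'\ge q$ for some $q\in E_0$.
\end{lemma}
\begin{proof}
Let $Q$ consist of the rationals and the atoms of $\mu_1$. Each section of $E$ in the first variable is empty, all of $\R$, or a half-line $[\alpha,\infty)$. In every case, $\mu_1$-almost every point of the section is at least as large as some point of $Q$ in the section. This settles $n=1$. For $n>1$, Fubini's theorem shows that $E$ coincides up to a null set with $\bigcup_{r\in Q}[r,\infty)\times E_r$, where $E_r=\{q:(r,q)\in E\}$. Each $E_r$ is closed and increasing, and we conclude by induction.
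\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
Segments near an end are always oriented outward.

\emph{(b) implies (a).} Suppose that (a) fails for $u$ and $v$. The functions $u-v_L$ of Proposition \ref{p:basic}(iv) are upper semicontinuous and decrease to $u-v$. So their maxima over $\pd\Omega'$ converge to that of $u-v$. We may therefore assume that $v$ is Lipschitz and that
\[
\max_{\pd\Omega'}(u-v)<\theta<\max_{\bar\Omega'}(u-v),
\]
where $\theta$ is not the value of $u-v$ at any vertex.

Let $D_0$ be a component of $\{u-v>\theta\}$. Its closure lies in $\Omega'$. Its boundary consists of finitely many interior points of edges, at which $u-v=\theta$. Take short disjoint segments $J_1,\dots,J_n\subset D_0$ leading to these points, with two segments for a point reached from both sides. The increment of $u-v$ along $J_k$ is negative. Hence the Borel set
\[
Y_k=\{(x,p):\ x\in J_k,\ u'(x)\text{ and }v'(x)\text{ exist},\ u'(x)<p<v'(x)\}
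\]
has positive area.

For $(x_k,p_k)\in Y_k$, cut $D_0$ at the points $x_k$ to obtain a cell $D$. Then $u$ is a subsolution and $v$ a supersolution of the Neumann problem $(D,p)$. By Proposition \ref{p:basic}(iii) with $\psi=v$, the pair is critical. Thus the critical pairs contain $Y_1\times\dots\times Y_n$, which has positive measure.

\emph{(a) implies (b).} Suppose that (b) fails. Cover the parameter space by countably many boxes. After enlarging $R$, we find a cell $D$ with ends $m_k$, and disjoint segments $[m_k,b_k]\subset\Omega$ prolonging it, with the following property. Let $B_k=(m_k,b_k)\times(-R,R)$, and let $D_x$ be the cell $D$ prolonged to the ends $x_k$. Then the set
\[
N=\Big\{z=(x_k,p_k)_k\in\prod_kB_k:\ (D_x,p)\text{ is critical}\Big\}
\]
is not null.

Let $P^k_q$ and $\check P^k_q$ be the functions \eqref{P} on $[m_k,b_k]$ for $H$ and for $\check H$. On $B_k$ define
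\begin{align*}
\beta_k(x,p)&=\sup\{q\le R:\ P^k_q(x)\le p\},\\
\check\beta_k(x,p)&=\sup\{q\le R:\ \check P^k_q(x)\le-p\}.
\end{align*}
By left-continuity, for $q\le R$ we have $\beta_k(x,p)\ge q$ if and only if $P_q^k(x)\le p$, and likewise for $\check\beta_k$. In particular these functions are Borel.

Let $E$ be the set of $q\in\R^n$ for which the Neumann problem $(D,q)$ has an $R$-Lipschitz subsolution. Define $\check E$ in the same way for $(\check H,\check F)$. Both sets are increasing by \eqref{N}. Both are closed by the Arzel\`a--Ascoli theorem and stability.

\emph{Step 1: if $z\in N$, then $\beta(z):=(\beta_k(x_k,p_k))_k\in E$ and $\check\beta(z)\in\check E$.}
Let $w$ solve the problem $(D_x,p)$. Suppose that $P^k_q(x_k)>p_k$. Since $p_k>-R$, there is a chain on $[m_k,x_k]$ with $\xi(m_k)<q$ and $\xi(x_k)>p_k$. By \eqref{N} we have $\pd_-w(x_k)<\xi(x_k)$, so Lemma \ref{l:chain} gives $\pd^+w(m_k)\le\xi(m_k)<q$. In other words,
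\begin{equation}\label{tr}
q\le\pd^+w(m_k)\quad\Longrightarrow\quad P^k_q(x_k)\le p_k .
\end{equation}
Taking $q=-R$ shows that $\beta_k(x_k,p_k)$ is finite.

Now let $r\le\pd_-w(m_k)$ and $H(m_k,r)>0$. Then $r\le R$. Since $r$ is not in the superdifferential of $w$ at $m_k$, we have $r<\pd^+w(m_k)$. By \eqref{tr}, $r\le\beta_k(x_k,p_k)$. This is \eqref{N} at $m_k$ with datum $\beta_k(x_k,p_k)$, so $\beta(z)\in E$.

Coercivity was used only through the Lipschitz bound on $w$. The same argument therefore applies to $-w$, which is a subsolution for $(\check H,\check F)$ with data $-p$.

\emph{Step 2: choice of common data.}
Restrict Lebesgue measure to the part of $B_k$ where $\beta_k$ and $\check\beta_k$ are finite. Apply Lemma \ref{l:meas} to $E$ and the images of these measures under $\beta_k$, and then to $\check E$ and their images under $\check\beta_k$. By Step 1, almost every $z\in N$ satisfies $\beta(z)\ge q$ and $\check\beta(z)\ge\check q$ for some $(q,\check q)$ in a fixed countable subset of $E\times\check E$.

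Since $N$ is not null, there is one pair $(q,\check q)\in E\times\check E$ for which each of the sets $\{\beta_k\ge q_k,\ \check\beta_k\ge\check q_k\}$ has positive area. On this set $P^k_{q_k}(x)\le p\le-\check P^k_{\check q_k}(x)$. Consequently
\[
X_k=\{x\in(m_k,b_k):\ P^k_{q_k}(x)+\check P^k_{\check q_k}(x)<0\}
\]
has positive measure. Choose $x_k\in X_k$ to be a Lebesgue point of $\min\{P^k_{q_k},R\}+\check P^k_{\check q_k}$. Note that $P^k_{q_k}\le R$ on $(m_k,x_k]$.

\emph{Step 3: failure of comparison.}
Let $u$ and $\check u$ be subsolutions on $\bar D$ given by $q\in E$ and $\check q\in\check E$. Extend them continuously to $\bar D_x$ by setting
\[
u'=P^k_{q_k},\qquad\check u'=\check P^k_{\check q_k}\qquad\text{on }(m_k,x_k).
\]
By Lemma \ref{l:P} they are subsolutions on these segments.

Let $p$ lie in the superdifferential of $u$ at $m_k$, with $H(m_k,p)>0$. Then $p\ge q_k$ by \eqref{left} and $p\le q_k$ by \eqref{N}. There is thus at most one such $p$, and Lemma \ref{l:slope}(ii) shows that $u$ is a subsolution at $m_k$. The same holds for $\check u$.

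Hence $u$ is a subsolution and $v=-\check u$ a supersolution in $D_x$. By the choice of $x_k$, the function $u-v=u+\check u$ has a negative left derivative at every end. Its maximum over $\bar D_x$ is therefore attained at no end. After adding a constant to $v$, this contradicts (a).
\end{proof}

\begin{corollary}\label{c:count}
Under \eqref{ND}, the comparison principle (a) holds in $\G$ for the equation $H=c$ at all but countably many levels $c$.
\end{corollary}
\begin{proof}
If (a) fails at level $c$, the first part of the proof gives a Borel set of positive measure on which $c(D,p)=c$. Different levels give disjoint sets.
\end{proof}

\begin{remark}
On a single edge, the theorem says that comparison holds if and only if the explicit function \eqref{bottle} is almost everywhere nonzero. If $H=H(p)$, this function is the Godunov flux: $\min_{[p,r]}H$ for $p\le r$, and $\max_{[r,p]}H$ for $p\ge r$.

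If $c$ is a local extreme value of $H$, strict or not, the flux equals $c$ on a nonempty open set. Otherwise it can equal $c$, for $p\ne r$, only when $p$ or $r$ is an endpoint of a component of $\{H\ne c\}$. So \emph{comparison fails exactly at the local extreme values of $H$}.

Now take $H(p)=h(|p|)$, with $h$ continuous, nondecreasing and unbounded, and $h(0)=0$. The levels of the flat pieces of $h$ can be prescribed freely. Hence every countable subset of $[0,\infty)$ containing $0$ occurs as the exceptional set, and Corollary \ref{c:count} is optimal.
\end{remark}

\begin{remark}
The hypothesis of \cite{SC} implies (b). Let $H$ be convex and $F\equiv-1$. Let $\psi$ be differentiable with $H(x,D\psi)\le h(x)<0$ in $\Omega$, where $h$ is continuous. Let $\sigma_k$ be the least zero of $H(x_k,\cdot)$ at an end of a cell.

Any subsolution has $\pd_-u(x_k)\ge\sigma_k$ by Lemma \ref{l:slope}(i). So if $p_k<\sigma_k$ for some $k$, then \eqref{N} cannot hold and $c(D,p)>0$. If $p_k>\sigma_k$ for all $k$, convexity gives $H(x_k,\cdot)<0$ on $[p_k,\psi'(x_k)]$ whenever this interval is nonempty. Then $\psi$ is a subsolution at a negative level, and $c(D,p)<0$. The remaining pairs form a null set.
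\end{remark}

The next consequence is a finite test for nonconvex Hamiltonians.

\begin{corollary}\label{c:branch}
Assume \eqref{ND}. Suppose that each set $\{H_\g=0\}$ consists of the graphs of continuous functions $\sigma_{\g,1}<\dots<\sigma_{\g,2m_\g}$ on $[0,l_\g]$, across each of which $H_\g$ changes sign. Suppose also that:
\begin{itemize}
\item[(1)] $F_y\big((\sigma_{\g,i_\g}(0))_{\g\in A_y}\big)\ne0$ for every vertex $y\in\G$ and all even indices $i_\g$;
\item[(2)] $\sum_\g\int_0^{l_\g}\sigma_{\g,i_\g}\ne0$ for every oriented simple closed curve in $\G$, with arcs $\g$, and all odd indices $i_\g$.
\end{itemize}
Then (a) holds in $\G$.
\end{corollary}
\begin{proof}
For almost every $(D,p)$, no $p_k$ is a zero of $H(x_k,\cdot)$. The network $\bar D$ then satisfies (1) at its ends too. We suppose that it carries a subsolution, with vertex values $U$, and prove that $c(D,p)<0$.

Chains cannot cross a branch upward. With $\sigma_{\g,0}=-\infty$, it follows that
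\begin{equation}\label{br}
P_{\g,q}=\sigma_{\g,i-1}\quad\text{for }\sigma_{\g,i-2}(0)<q\le\sigma_{\g,i}(0),\quad i\text{ even},
\end{equation}
and $P_{\g,q}=+\infty$ for larger $q$. So the numbers in \eqref{qg} are $q_\g=\sigma_{\g,i_\g}(0)$ with $i_\g$ even. By (1), the inequality \eqref{Fq} is strict.

Put $W_\g=\int\sigma_{\g,i_\g-1}$. By \eqref{qg}, $U(t(\g))-U(o(\g))\ge W_\g$, so $W$ has nonpositive sum along every cycle of arcs. On simple closed curves the sum is nonzero by (2). It is also nonzero on the cycles $\g\bar\g$, because the odd branches of $\bar\g$ correspond to the even branches of $\g$. Hence for small $\e>0$ the weights $W_\g+\e$ have no cycle of positive sum. Taking heaviest paths from a fixed vertex, we get $U'$ with
\[
U'(t(\g))-U'(o(\g))\ge W_\g+\e\qquad\text{for every arc}.
\]

Choose continuous functions $\zeta_\g$ strictly between $\sigma_{\g,i_\g-1}$ and $\sigma_{\g,i_\g}$, with $\int\zeta_\g\le W_\g+\e$. Take $\zeta_\g(0)$ so close to $q_\g$ that $F_y((\zeta_\g(0))_\g)<0$ at every vertex. There is $\eta>0$ with $H_\g(s,\zeta_\g(s))\le-\eta$ everywhere. Formula \eqref{glue}, with $U'$ and $\zeta_\g$ in place of $U$ and $P_{\g,q_\g}$, defines a subsolution at level $-\eta$.
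\end{proof}

\section{Representation formula for the Dirichlet problem}\label{s6}
Given $g:\pd\G\to\R$, we look for $u\in C(\bar\G)$ such that
\begin{equation}\label{Dir}
H(x,Du)=0\quad\text{in }\G,\qquad u=g\quad\text{on }\pd\G .
\end{equation}
Extend $g$ by $+\infty$ to the other vertices and define
\begin{equation}\label{iter}
U_0=g,\qquad U_{n+1}=\min\{g,TU_n\},\qquad U=\inf_nU_n .
\end{equation}

The function $U_n$ is the value of a game with at most $n$ moves. At a vertex $y$ the minimizing player has three options. The first is to stop and pay $g(y)$. The second is to follow an arc $\g$ and pay $S_\g^0$. The third is to announce slopes $q$ with $F_y(q)>0$, after which the opponent selects the arc $\g$ and the payment is $S_\g(q_\g)$.

\begin{theorem}\label{t:rep}
Assume \eqref{H} and \eqref{F}.
\begin{itemize}
\item[(i)] A subsolution on $\bar\G$ exists if and only if $U$ is finite. Otherwise $U\equiv-\infty$.
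\item[(ii)] If $U$ is finite, the largest subsolution $\bar u$ with $\bar u\le g$ on $\pd\G$ is a solution in $\G$ and equals $U$ on $V$. If $x$ is an interior point of an edge, and $\g_+,\g_-$ are the two parts of the edge leading from $x$ to its endpoints $z_+,z_-$, then
\begin{equation}\label{formula}
\bar u(x)=\inf_{q\in\R}\ \max\big\{U(z_+)+S_{\g_+}(q),\ U(z_-)+S_{\g_-}(-q)\big\}.
\end{equation}
\item[(iii)] Problem \eqref{Dir} has a solution if and only if $U=g$ on $\pd\G$. In that case $\bar u$ is the largest solution. It is the only one if the critical pairs form a null set.
\end{itemize}
\end{theorem}
\begin{proof}
The sequence $U_n$ is nonincreasing because $T$ is monotone. For every arc, $U_{n+1}(o(\g))\le U_n(t(\g))+Rl_\g$. Since the network is connected, $U$ is either finite or identically $-\infty$.

If $u$ is a subsolution with $u\le g$ on $\pd\G$, then $u|_V\le U_n$ for all $n$, by Proposition \ref{p:red} and induction. Conversely, suppose that $U$ is finite. Then $U\le U_n\le U+\e_n$ for large $n$, with $\e_n\to0$. So $TU\le TU_n\le TU+\e_n$, and
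\begin{equation}\label{fix}
U=\min\{g,TU\}.
\end{equation}
By Proposition \ref{p:red}, $U$ extends to a subsolution. This proves (i) and the equality $\bar u|_V=U$. By Proposition \ref{p:basic}(iii), $\bar u$ is a solution in $\G$.

To prove \eqref{formula}, insert $x$ as a Kirchhoff vertex. This does not change $\bar u$, and \eqref{fix} on the refined network gives $\bar u(x)=T\bar u(x)$. The infimum in \eqref{T} is now over $q_++q_-<0$. The costs are nonincreasing and left-continuous, so it equals the infimum over $q_++q_-=0$. The two terms containing $S^0_{\g_\pm}$ are already included, as the values for $|q|>R$. This gives \eqref{formula}.

Finally, a solution $u$ of \eqref{Dir} is a subsolution on $\bar\G$, since $F_y\equiv-1$ on $\pd\G$. Hence $u\le\bar u$, and $U=g$ on $\pd\G$. The converse follows from (ii), and uniqueness from Theorem \ref{t:comp}.
\end{proof}

\begin{remark}
Let $K$ be closed, and suppose that (b) holds in $\G\setminus K$. Each component of $\G\setminus K$ becomes a finite network when a boundary vertex is added at each of its ends. The theorem then recovers every solution from its values on $K\cup\pd\G$.

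If $F\equiv-1$, only the first term of \eqref{T} remains, and \eqref{iter} is a shortest path algorithm. If moreover $H$ is convex and a subsolution exists, then $P_{\g,-R}(s)=\min\{p:H_\g(s,p)\le0\}$. We recover in this way the formulas of \cite{SC} and \cite{SS}.
\end{remark}

\begin{remark}\label{r:star}
Consider a star with four edges of unit length, with the Kirchhoff condition at the centre $o$ and $H(p)=(p^2-1)(p^2-4)$. No sum of four numbers from $\{-1,2\}$ vanishes, so comparison holds by Corollary \ref{c:branch}. By \eqref{br}, $S_\g(q)$ equals $2$ for $q\le-1$, equals $-1$ for $-1<q\le2$, and equals $-\infty$ for $q>2$.

For $|g|\le\frac12$ the iteration \eqref{iter} is stationary after one step. The unique solution satisfies
\[
u(o)=(\text{second largest value of }g)-1 .
\]
This is not a concave function of $g$. Hence no formula of the type $\min_y\{g(y)+S(y,o)\}$ can hold, whatever the function $S$.
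\end{remark}

We end with a criterion for a single datum. A \emph{generalized solution} of \eqref{Dir} is a subsolution $u$ on $\bar\G$, with $u\le g$ on $\pd\G$, that is a supersolution at every point except possibly the boundary vertices where $u=g$. This is the Dirichlet condition in the viscosity sense. We write $\bar u_c$ for the function of Theorem \ref{t:rep}(ii) at level $c$.

\begin{proposition}\label{p:gen}
Assume \eqref{ND}, and let $c_*$ be the critical value of $\bar\G$. If $c_*>0$ there is no generalized solution, and if $c_*=0$ there are infinitely many. If $c_*<0$, the largest one is $\bar u_0$ and the smallest one is $\lim_{c\uparrow0}\bar u_c$. In particular, there is exactly one if and only if $c_*<0$ and these two functions agree.
\end{proposition}
\begin{proof}
If $c_*>0$ there is no subsolution. If $c_*=0$ and $w$ is a solution on $\bar\G$, then $w-C$ is a generalized solution for all large $C$.

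Let $c_*<0$. By Proposition \ref{p:basic}(iii), for $c_*\le c\le0$ the function $\bar u_c$ is the largest generalized solution at level $c$. These functions are equi-Lipschitz and nondecreasing in $c$. By stability, their limit as $c\uparrow0$ is a generalized solution at level $0$.

Let $v$ be any generalized solution, and let $c_*\le c<0$. By Proposition \ref{p:crit}(i), the maximum of $\bar u_c-v$ is attained at a boundary vertex where $v=g$. There $\bar u_c\le g$, so $\bar u_c\le v$ on $\bar\G$.
\end{proof}

\end{document}
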